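\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\Pre}{\mathrm{Pre}}

\title{Energy-Constrained Infinite Runs\\ by Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Decidability Proof for\\ Flat Segmented Energy Timed Automata}
\titlerunning{Energy-Constrained Infinite Runs by Linear Programming}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bacci, Bouyer, Fahrenberg, Larsen, Markey and Reynier proved that the
energy-constrained infinite-run problem is decidable for flat segmented
energy timed automata. We give a one-page proof of their theorem. An
infinite run is certified by three finite ones: one reaches a cycle, and
two go round it, from the infimum and from the supremum of the levels at
which the cycle is entered. The decision procedure is a single loop that
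tests systems of linear inequalities. It computes no fixpoints and
propagates no intervals. The same idea gives short proofs of their results
on minimal upper bounds and on uncertain rates.
\end{abstract}

\section{Introduction}

An embedded controller often has to keep a resource, such as the charge of
a battery or the oil in a tank, between two bounds forever. Energy timed
automata model this task, and a safe schedule is an infinite run whose
energy level stays in a given interval~\cite{BFLMS08}. The existence of
such a run is undecidable in general~\cite{Mar11}. The main theorem of
Bacci et al.~\cite{BBFLMR18} (journal version~\cite{BBFLMR21}) is that it
is decidable for \emph{flat segmented} automata.

The proof in~\cite{BBFLMR18}, the only one we know of, computes all the
levels from which a cycle can be repeated forever. It shows that the
backward energy function is continuous on decreasing chains of intervals,
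and deduces a description of its greatest fixpoint. It computes that
fixpoint by eliminating quantifiers from a $\forall\exists$ formula and
maximizing over the solutions. A further theorem shows that an interval
missing the fixpoint survives only finitely many rounds. Finally, a
waiting-list algorithm propagates intervals through the graph, unfolding
each cycle and following each way out of it.

We avoid these steps by looking at one infinite run. Let $a$ and $b$ be the
infimum and supremum of the levels at which it starts its final cycle. By
closedness, the cycle can be taken from $a$ and from $b$ back into $[a;b]$.
By convexity, these two traversals suffice to repeat it forever. So every
positive instance has a solvable linear system as a certificate. By
compactness, every negative instance has a bound on the length of its runs.
The algorithm searches for both at once. Cycles that a run eventually
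leaves need no analysis, since they are part of a finite prefix.

The whole proof of the main theorem is in Section~\ref{sec:eta}.
Section~\ref{sec:etau} and the appendices derive the three other
decidability theorems of~\cite{BBFLMR18} from the same idea.

The model and the observation that energy relations are convex polyhedra
come from~\cite{BBFLMR18}, where self-sustaining intervals appear as
post-fixpoints. Our other tools are classical. Checking the invariance of a
polytope at its vertices goes back to Gutman and Cwikel~\cite{GC86}, and
passing from finite to infinite horizons by compactness is used by
Bertsekas~\cite{Ber72}. In program analysis, self-sustaining sets are
called recurrent sets~\cite{GHMRX08}; the survey~\cite{BGOW25} includes
their closure under adding a run and taking the convex hull. Finite
witnesses of non-termination also underlie the recent decidability results
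for linear constraint loops over the reals~\cite{GLOW24,KOW26}. Those
results concern a single loop with no prescribed initial state, and we do
not use them. Our contribution is to show that the classical tools,
applied to a single run, replace the machinery described above.

\section{Energy Timed Automata}\label{sec:eta}

\subsubsection{Definitions.}
We recall the model of~\cite{BBFLMR18}. A \emph{clock constraint} is a
conjunction of comparisons $x\le c$ and $x\ge c$, where $x$ is a clock and
$c\in\mathbb{Q}_{\ge0}$. An \emph{energy timed path} (ETP) has states
$q_0,\dots,q_k$ and one transition from each $q_i$ to $q_{i+1}$. A state
carries a rational \emph{rate} and a clock constraint, its
\emph{invariant}. A transition carries a rational \emph{update}, a set of
clocks to reset, and a clock constraint, its \emph{guard}. The last
transition resets all clocks.

A \emph{run} starts in $q_0$ with all clocks at zero and some real energy
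level, and is determined by delays $d_0,\dots,d_{k-1}\ge0$. Waiting in
$q_i$ adds $d_i$ to every clock and adds $d_i$ times the rate to the level.
The invariant must hold before and after the delay, and the next guard must
hold after it. The transition then adds its update to the level and resets
its clocks. The run \emph{satisfies} an interval $E$ if the level lies in
$E$ before and after every delay and every transition.

\begin{definition}
A \emph{segmented energy timed automaton} (SETA) is a finite directed graph
$(S,T)$ of \emph{macro-states} and \emph{macro-transitions}, with an ETP
$P(t)$ for each $t\in T$. It is \emph{flat} if each macro-state lies on at
most one simple cycle. It is \emph{depth-1} if the graph is a tree, with a
self-loop added at some of its leaves.
\end{definition}

An \emph{execution} along a finite or infinite path $t_1t_2\cdots$ of the
graph is a sequence of runs of $P(t_1),P(t_2),\dots$, each starting at the
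level where the previous one ends. It satisfies $E$ if all these runs do.
The \emph{energy-constrained infinite-run problem} takes a SETA, a
macro-state $s_0$, an interval $E=[L;U]$ with rational bounds and a
rational $w_0\in E$. It asks whether some infinite execution from $s_0$
with initial level $w_0$ satisfies $E$.

\begin{theorem}[\cite{BBFLMR18}]\label{thm:main}
The energy-constrained infinite-run problem is decidable for flat SETA.
\end{theorem}

\begin{theorem}[\cite{BBFLMR18}]\label{thm:upper}
Given a flat SETA, $s_0$, $w_0$ and $L$, one can decide whether the problem
has a positive answer for some $U$. If so, and if the SETA is depth-1, one
can compute the least such $U$.
\end{theorem}

We prove Theorem~\ref{thm:main} now and Theorem~\ref{thm:upper} in
Appendix~\ref{app:upper}. A \emph{linear system} is a finite conjunction of
non-strict linear inequalities over the reals, and its solution set is a
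\emph{polyhedron}. We use two textbook facts~\cite{Sch86}: a projection of
a polyhedron is a polyhedron, and linear programs with rational
coefficients can be solved effectively.

\subsubsection{Binary energy relations.}
For a finite path $\pi$ of the graph, write $\calR_\pi(w,w')$ if some
execution along $\pi$ satisfies $E$ and leads from level $w$ to level $w'$.
For the empty path this means $w=w'\in E$. For a closed interval $K$, let
\[
\Pre_\pi(K)=\{w \mid \calR_\pi(w,w')\text{ for some }w'\in K\}.
\]

\begin{lemma}\label{lem:linear}
The relation $\calR_\pi$ is defined by a computable rational linear system
in $w$, $w'$ and the delays, the latter being existentially quantified. It
is closed and convex, and $\Pre_\pi(K)$ is a closed, possibly empty,
interval.
\end{lemma}

\begin{proof}
Along $\pi$, each clock value is a sum of delays, and each level is $w$
plus an affine function of the delays. So all conditions on the execution
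are non-strict linear inequalities. Both $\calR_\pi$ and $\Pre_\pi(K)$ are
thus projections of polyhedra, hence polyhedra, hence closed and convex.
\qed
\end{proof}

\subsubsection{Certificates for lassos.}
A \emph{lasso} $(\pi,\gamma)$ is a finite path $\pi$ from $s_0$, which may
repeat macro-states, followed by a non-empty cycle $\gamma$. Its
\emph{certificate system} is
\begin{equation}\label{eq:cert}
\calR_\pi(w_0,w)\ \wedge\ \calR_\gamma(a,a')\ \wedge\ \calR_\gamma(b,b')
\ \wedge\ w,a',b'\in[a;b].
\end{equation}
By Lemma~\ref{lem:linear}, this is a linear system in $w,a,a',b,b'$ and
three separate tuples of delays.

\begin{lemma}\label{lem:lasso}
Some infinite execution along $\pi\gamma^\omega$ from level $w_0$
satisfies $E$ if, and only if, \eqref{eq:cert} has a solution.
\end{lemma}

\begin{proof}
Take a solution and let $K=[a;b]$. The interval $\Pre_\gamma(K)$ contains
$a$ and $b$, so it contains $K$. Hence we can follow $\pi$ into $K$, and
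then follow $\gamma$ from $K$ back into $K$ forever.

Conversely, take such an execution, and let $x_i\in E$ be its level after
$\pi\gamma^i$. Put $w=x_0$, $a=\inf_i x_i$, $b=\sup_i x_i$ and $K=[a;b]$.
Every $x_i$ lies in $\Pre_\gamma(K)$, because $x_{i+1}\in K$. This set is
closed, so it contains $a$ and $b$, which provides $a'$ and $b'$. \qed
\end{proof}

\subsubsection{Algorithm for flat segmented energy timed automata.}
Each round of Algorithm~\ref{alg} tests finitely many linear systems.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\FOR{$n=1,2,3,\dots$}
\STATE \textbf{if} $\calR_\pi(w_0,w)$ is unsolvable for every path $\pi$ of
length $n$ from $s_0$ \textbf{then return} no
\STATE \textbf{if} \eqref{eq:cert} is solvable for some lasso with
$|\pi|+|\gamma|=n$ \textbf{then return} yes
\ENDFOR
\end{algorithmic}
\caption{Deciding the infinite-run problem for a flat SETA}\label{alg}
\end{algorithm}

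\begin{proof}[of Theorem~\ref{thm:main}]
The answer ``no'' is clearly correct, and ``yes'' is correct by
Lemma~\ref{lem:lasso}. Suppose that the algorithm runs forever.

Let $F_n$ be the set of sequences $(t_i,w_i)_{i\ge1}$ over $T\times E$ such
that $t_1\cdots t_n$ is a path from $s_0$ and $\calR_{t_i}(w_{i-1},w_i)$
holds for $1\le i\le n$. These sets decrease. They are non-empty since
line~2 never returns, and closed in the compact space
$(T\times E)^{\mathbb{N}}$ by Lemma~\ref{lem:linear}. So they have a common
element, which gives an infinite execution satisfying $E$.

From some point on, this execution uses only macro-transitions that it uses
infinitely often. Each of these lies on a simple cycle, so by flatness no
two of them leave the same macro-state. The execution therefore follows a
path $\pi\gamma^\omega$ with $\gamma$ a simple cycle. By
Lemma~\ref{lem:lasso}, line~3 returns in round $|\pi|+|\gamma|$, a
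contradiction. \qed
\end{proof}

\begin{example}
Let $E=[0;1]$, and take one macro-state with a self-loop labelled by
\[
q_0\ (\text{rate }1)\ \xrightarrow{\ \text{update }-1\ }\
q_1\ (\text{rate }r>0)\ \xrightarrow{\ x=1,\ x:=0\ }\ q_2 .
\]
From level $w$, both $w+d_0$ and $w+d_0-1$ must lie in $E$. This forces
$d_0=1-w$ and $d_1=w$, so the loop maps $w$ to $rw$, provided $rw\le1$.

For $r=\frac12$ and $w_0=1$, the only infinite execution starts the loop at
levels $1,\frac12,\frac14,\dots$, so a search for a periodic execution
would fail. Yet round~1 answers ``yes'', with $\pi$ empty, $a=a'=0$,
$b=w=1$ and $b'=\frac12$. For $r=2$ and $w_0=2^{-k}$, round $k+1$ answers
``no''.
\end{example}

\begin{remark}
The algorithm of~\cite{BBFLMR18} accepts a closed interval $I_0\subseteq E$
of initial levels. Ours does too: treat $w_0$ as an unknown in $I_0$, and
add it as a coordinate in the sets $F_n$.
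\end{remark}

\section{Energy Timed Automata with Uncertainties}\label{sec:etau}

\subsubsection{Adding uncertainty.}
In a \emph{SETA with uncertainty} (SETAu), each rate and each update is
known only up to a given positive rational imprecision. At a pair $(s,w)$
of a macro-state and a level, the controller plays a \emph{move} $(t,d)$: a
macro-transition $t$ leaving $s$, and delays $d$ that respect the guards
and invariants of $P(t)$. The environment then picks rates and updates
within the imprecisions. The move is \emph{safe} if all resulting runs
satisfy $E$. A \emph{strategy} maps pairs to moves. It is \emph{winning} if
it prescribes a safe move at every pair reachable under it from
$(s_0,w_0)$. The infinite-run problem now asks for a winning strategy.
Condition~\textbf{(R)} of~\cite{BBFLMR18} requires every $P(t)$ to have a
guard with a positive lower bound.

\begin{theorem}[\cite{BBFLMR18}]\label{thm:unc}
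The infinite-run problem is decidable for SETAu satisfying
\textbf{\upshape(R)}, flat or not.
\end{theorem}

\subsubsection{Ternary energy relations.}
Fix a move $(t,d)$ from level $w$. Since delays are non-negative, the
possible levels at each point of $P(t)$ form a closed interval whose
endpoints are affine in $(w,d)$. Call the last one the \emph{final
interval}. In this section and in Appendix~\ref{app:unc}, $\Pre_t(K)$ is
the set of levels having a safe move $(t,d)$ with final interval inside
$K$. As in Lemma~\ref{lem:linear}, $w\in\Pre_t([a;b])$ is expressed by a
linear system in $w,a,b,d$, and $\Pre_t([a;b])$ is a closed interval.

\subsubsection{Algorithm for SETAu.}
Consider a finite family of triples $(t_i,J_i,K_i)$, where $t_i\in T$ and
$J_i,K_i$ are non-empty compact intervals. Let $X_s$ be the union of the
$J_i$ for which $t_i$ leaves $s$. The family is a \emph{certificate} if
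\begin{description}
\item[(C1)] both endpoints of each $J_i$ lie in $\Pre_{t_i}(K_i)$;
\item[(C2)] $w_0\in X_{s_0}$, and $K_i\subseteq X_{s'}$ whenever $t_i$
enters $s'$.
\end{description}
A certificate yields a winning strategy. Indeed, (C1) gives
$J_i\subseteq\Pre_{t_i}(K_i)$, so by (C2) every $w\in X_s$ has a safe move
to some $s'$ with final interval inside $X_{s'}$.

The existence of a certificate with at most $m$ triples is a finite
disjunction of linear systems. To see this, enumerate the choices of the
$t_i$, and note that finitely many closed intervals cover $[c;c']$ if, and
only if, some of them can be listed without repetition as
$[a_1;b_1],\dots,[a_p;b_p]$ with $a_1\le c$, $a_{j+1}\le b_j$ for $j<p$,
and $c'\le b_p$. It remains to bound $m$. As in~\cite{BBFLMR18}, the bound
comes from the fact that final intervals cannot be too short.

\begin{proof}[of Theorem~\ref{thm:unc}]
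By \textbf{(R)}, every move lasts at least some computable rational $D>0$.
So final intervals have length at least $\delta=2D\epsilon$, where
$\epsilon$ is the least imprecision of a rate. The final interval of a safe
move therefore meets the finite grid $G=E\cap(L+\delta\mathbb{N})$.

Given a winning strategy, label each reachable pair $(s,w)$ with some
$(t,g)\in T\times G$, where $t$ is the macro-transition played and $g$ lies
in the final interval. For each label in use, form the triple $(t,J,K)$ as
follows. The endpoints of $J$ are the infimum and supremum of the levels
with that label, and $K$ is the closure of the union of their final
intervals. These all contain $g$, so $K$ is an interval.

The closed set $\Pre_t(K)$ contains all levels with that label, which
gives~(C1). The initial level and all points of these final intervals are
reachable, hence labelled, and each $X_s$ is closed. This gives~(C2). So a
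winning strategy exists if, and only if, there is a certificate with at
most $|T|\cdot|G|$ triples. \qed
\end{proof}

Certificates also give the least upper bound, as shown in
Appendix~\ref{app:unc}.

\begin{theorem}[\cite{BBFLMR18}]\label{thm:uncupper}
Given a depth-1 SETAu satisfying \textbf{\upshape(R)}, $s_0$, $w_0$ and
$L$, one can decide whether a winning strategy exists for some $U$, and if
so compute the least such $U$.
\end{theorem}

\section{Conclusion}

Decidability for flat SETA rests on two facts: an infinite execution is
certified by its infimum and supremum on the final cycle, and the absence
of one shows at a finite depth. Algorithm~\ref{alg} is sound for every
SETA, since flatness serves only to make an infinite path ultimately
periodic.

We have aimed at a simple proof, and make no claim that the algorithm is
faster than that of~\cite{BBFLMR18}. Two questions are left open here: how
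many rounds it may need, and whether the least upper bound is computable
for all flat SETA.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsubsection{The least bound.}
A depth-1 SETA has finitely many infinite paths from $s_0$, each of the
form $\pi\gamma^\omega$. System~\eqref{eq:cert} remains linear when $U$ is
an unknown, and it implies $U\ge w_0$. Minimize $U$ for each of these
lassos. By Lemma~\ref{lem:lasso}, the least of the optima is the least
bound.

\subsubsection{Existence of a bound.}
The \emph{gain} of a finite execution is its last level minus its first. An
\emph{$L$-execution} is one whose levels are all at least $L$. Adding a
constant to all levels of an execution gives an execution with the same
delays and gain. Call a macro-state \emph{good} if some execution, with no
energy constraint, leads from it to a simple cycle and goes round that
cycle with gain zero. Goodness is decided by finitely many linear systems,
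since cycles can be removed from the leading part.

A \emph{witness} is an $L$-execution from $(s_0,w_0)$ along a path
$\pi\gamma$, where $\gamma$ is a simple cycle that starts at a good
macro-state and is traversed with non-negative gain. We show that a bound
$U$ exists if, and only if, there is a witness in which $\pi$ repeats no
macro-state. This condition is again decided by finitely many linear
systems.

Take a witness. If its gain on $\gamma$ is zero, repeat $\gamma$ forever
with the same delays. If the gain is positive, repeat $\gamma$ until the
level is so high that the execution showing goodness, started at that
level, is an $L$-execution. Follow that execution and repeat its last cycle
forever. In both cases we get an infinite $L$-execution with finitely many
distinct levels, so a bound exists.

Conversely, suppose that a bound exists. As in the proof of
Theorem~\ref{thm:main}, \eqref{eq:cert} has a solution for a lasso
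$(\pi,\gamma)$ with $\gamma$ simple. Since $a'-a\ge0\ge b'-b$, the segment
from $(a,a')$ to $(b,b')$ contains a point $(p,p)$. This point lies in
$\calR_\gamma$ by convexity, so $\gamma$ starts at a good macro-state.
Following $\pi$ to $w$, and then the execution from $a$ to $a'$ raised by
$w-a\ge0$, gives a witness.

Now choose a witness with $\pi$ as short as possible. If $\pi$ repeats a
macro-state, it contains a simple cycle $\gamma'$. This cycle starts at a
good macro-state, because the rest of $\pi$ leads to one. If the gain on
$\gamma'$ is non-negative, stop after $\gamma'$. If it is negative, delete
$\gamma'$, which raises all later levels. Either way we get a witness with
a shorter prefix, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:uncupper}}\label{app:unc}

Fix $U$, and let $W_s\subseteq E$ be the set of levels from which the
controller wins at $s$. A level lies in $W_s$ if, and only if, it has a
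safe move to some $s'$ with final interval inside $W_{s'}$: always playing
such a move is a winning strategy. We show by induction that $W_s$ is a
union of closed intervals, at most one for each leaf of the subtree rooted
at $s$.

Let $s$ be a leaf with $W_s\ne\emptyset$. It has a loop $t$. For
$K=[\inf W_s;\sup W_s]$ we have $W_s\subseteq\Pre_t(K)$. As $\Pre_t(K)$ is
a closed interval, $K\subseteq\Pre_t(K)$, and so $W_s=K$. If $s$ is not a
leaf, then $W_s$ is the union of the intervals $\Pre_t(K)$, where $t$ leads
from $s$ to a child $s'$ and $K$ is a connected component of $W_{s'}$. This
holds because final intervals are connected, and it completes the
induction.

Consider the triples $(t,\Pre_t(K),K)$, where $K$ is a component of
$W_{s'}$, $t$ enters $s'$, and $\Pre_t(K)\ne\emptyset$. There are at most
$|S|\cdot|T|$ of them, and they have $X_s=W_s$ for all $s$. So they form a
certificate whenever $w_0\in W_{s_0}$. The bound $|S|\cdot|T|$ does not
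depend on $U$. Treat $U$ as an unknown in the finitely many linear systems
that describe certificates of at most this size; each implies $U\ge w_0$.
A bound exists if, and only if, one of them is solvable, and minimizing $U$
over them gives the least bound. \qed

\end{document}
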